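# Self-consistent Hartree-Fock dynamics is not fully localized at arbitrarily small hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-dependent Hartree-Fock theory has been proposed as a simple description of many-body localization (MBL), with a stable localized regime at short localization length. Simulations have since put this regime in doubt. We prove that the theory fails to freeze all initial states even when the localization length tends to zero. For every sufficiently strong random or golden-mean quasi-periodic potential and every sufficiently small hopping $J$, we construct half-filled Slater determinants whose macroscopic imbalance reverses within a time of order $J^{-1}\ln(1/J)$. All bounds are independent of the system size, and the dependence of the time on $J$ is optimal up to the logarithm. Over the same time, the exact dynamics preserves the imbalance of every state up to $O(J\ln^2(1/J))$ on average. The mechanism is an explicit family of pulses in the Fock self-energy, which drive charge across arbitrarily detuned bonds. The initial states are specially prepared perturbations of dimer product states.

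## I. Introduction

A many-body localized system remembers its initial density profile [1–3]. In a fully localized phase this holds for every initial state, because most site occupations are close to conserved quantities [4]. The phase is best understood near the atomic limit, where it has been derived for several spin chains under an assumption on level spacings [5–7].

Weidinger, Gopalakrishnan and Knap [8] introduced self-consistent Hartree-Fock (HF) dynamics as an inexpensive theory of MBL. They simulated up to 192 sites and argued that localization is stable when the localization length $\xi$ is small, because the fluctuations of the self-energy are then weak and nearly periodic. Pöpperl *et al.* [9], using up to 400 sites, and Nandy, Evers and Bera [10] instead found slow relaxation at strong disorder and concluded that HF has no MBL phase. Both positions rest on finite simulations and physical arguments. We know of no proof of either.

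Here we prove that HF has no fully localized phase near the atomic limit, where $\xi\to0$. The result holds at half filling, uniformly in the system size, and for arbitrarily small ratios of interaction to disorder. It is a statement about worst-case initial states and does not decide the fate of the staggered state simulated in Refs. [8,9].

The instability is a form of Arnold diffusion [11]. Chaos was proposed as the cause of transport in classical disordered chains in Ref. [12]. The time scale $J^{-1}\ln(1/J)$ is familiar from pendulum-rotor systems [13], and diffusing orbits have been constructed in pendulum lattices [14]. Our proof uses Melnikov integrals, Lin's method for joining orbits [15], and the holomorphic contraction principle of Earle and Hamilton [16]. The ingredients specific to HF are the exact pulses and a way to stop coherence from leaking out of the regions that emit them.

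Section II defines the model and Sec. III states the results. Section IV derives the pulses and the charge they transfer, and Sec. V discusses what remains open. The appendices complete the proofs.

## II. Model and Method

We consider spinless fermions on a ring,

$$
\hat H=-J\sum_j(\hat c_j^\dagger \hat c_{j+1}+{\rm h.c.})+U\sum_j\hat n_j\hat n_{j+1}+\sum_jh_j\hat n_j ,\qquad |h_j|\le W. \tag{1}
$$

The length $L$ is a multiple of 10. We take $J>0$ and use units in which $U=1$. In the *random* case the $h_j$ are independent and uniform in $[-W,W]$. In the *quasi-periodic* case $h_j=W\cos(2\pi\Phi j+\theta)$, with $\Phi$ the golden ratio and $\theta$ uniform.

A Slater determinant is specified by the projector $\gamma_{jk}=\langle\hat c_k^\dagger\hat c_j\rangle=-iG^<_{jk}(t,t)$. With $n_j=\gamma_{jj}$, the HF equation is

$$
i\dot\gamma=[\mathsf h,\gamma],\qquad \mathsf h_{jj}=h_j+n_{j-1}+n_{j+1},\qquad \mathsf h_{j,j\pm1}=-J-\gamma_{j,j\pm1}. \tag{2}
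$$

The last term is the Fock self-energy $\Sigma^{\rm F}$. We count each bond once, so our $U$ replaces the coefficient $2U$ in the self-energy of Ref. [8]. Equation (2) implies

$$
\dot n_j=2J\,{\rm Im}(\gamma_{j,j+1}-\gamma_{j-1,j}). \tag{3}
$$

Hence $|\dot n_j|\le2J$, and the imbalance $\mathcal I=(2/L)\sum_j(-1)^jn_j$ needs a time at least of order $1/J$ to change appreciably.

**Cells and dimer states.** A *cell* consists of the sites $5m+1,\dots,5m+4$. We label them $1,\dots,4$ and call their neighbors $0$ and $5$. A *dimer state* of the cell has one fermion shared by the pair $A=\{1,4\}$ and one shared by $B=\{2,3\}$. Its coordinates are

$$
s=n_1-n_4,\quad u=n_2-n_3,\quad \theta_A=\arg\gamma_{14},\quad\theta_B=\arg\gamma_{23}.
$$

If the neighbors have occupations $\sigma_0,\sigma_5\in\{0,1\}$, its energy at $J=0$ is a constant plus

$$
e(s,u)=\tfrac12\big[(h_1-h_4+\sigma_0-\sigma_5)s+(h_2-h_3)u+su\big]. \tag{4}
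$$

We call a cell $(K,\eta)$-*good* if it satisfies two conditions.

* **(G1)** The numbers $|h_i-h_j|$, $0\le i<j\le5$, and $|h_1-h_2+h_3-h_4|$ all exceed $W/K$.
* **(G2)** Every point of the torus $(\mathbb R/2\pi\mathbb Z)^5$ is at distance less than $\eta$ from some point $t\,(h_0-h_1,\dots,h_4-h_5)$ with $0\le t\le\eta$.

For small $\eta$, (G2) forces $W\ge1/\eta$. All detunings in a good cell are then large.

## III. Results

### A. Non-equilibrium dynamics of dimer states

Our main result says that each cell can be driven independently along a level curve of its energy.

**Theorem 1.** *Let $0<r<1$ and $K>1$. There is $\eta>0$ such that for every $W$ there are $J_0,C>0$ for which the following holds, for all $J<J_0$, all $L$, and all potentials with $|h_j|\le W$.*

*Declare any collection of $(K,\eta)$-good cells active. Make each stretch of remaining sites entirely empty or entirely full. In each active cell choose a dimer state and a target $(s',u')$, joined to its $(s,u)$ by an arc of a level curve of $e$ inside the disc $s^2+u^2\le r^2$.*

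*Then there is a Slater determinant, obtained by changing the state of each active cell by at most $J^{0.9}$, with the following property. At a time*

$$
t_1\le C\,J^{-1}\ln(1/J) \tag{5}
$$

*its HF evolution is within $J^{1/2}$, entry by entry, of a product state of the same form in which every active cell has its target values $(s',u')$.*

The proof occupies Sec. IV and Appendices B–E.

### B. Random and quasi-periodic potentials

**Theorem 2.** *There is an absolute constant $W_0$ such that the following holds for $W\ge W_0$ and $J<J_0(W)$. With probability tending to one as $L\to\infty$, there is a half-filled Slater determinant whose HF evolution satisfies*

$$
\mathcal I(0)\ge\mathcal I_0,\qquad \mathcal I(t_1)\le-\mathcal I_0,
$$

*with $t_1$ as in Eq. (5). Here $\mathcal I_0=1/4$ in the random case and $\mathcal I_0=1/6$ in the quasi-periodic case.*

*Proof.* The five differences $(h_j-h_{j+1})/W$ of a cell are almost surely rationally independent. This is clear in the random case. In the quasi-periodic case an integer relation reads ${\rm Re}[e^{i\theta}(1-\zeta)f(\zeta)]=0$, where $\zeta=e^{2\pi i\Phi}$ and $f\neq0$ is an integer polynomial. By the Gelfond-Schneider theorem, $\zeta=(-1)^{2\Phi}$ is transcendental. Thus $f(\zeta)\ne0$, and only countably many $\theta$ admit a relation.

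Choose $r$ near 1, then $K$ large, and then $\eta$ from Theorem 1. By Kronecker's theorem, a cell is good with probability arbitrarily close to one once $W$ is large. The same holds for the fraction of good cells, by the law of large numbers or by equidistribution. We make all good cells active.

Put $d_A=h_1-h_4$ and $d_B=h_2-h_3$. For large $W$ the level curve of $e$ through the origin approaches the line $d_As+d_Bu=0$. At its two ends in the disc,

$$
s-u\simeq\pm\, r\,\frac{|d_A+d_B|}{\sqrt{d_A^2+d_B^2}}. \tag{6}
$$

A cell contributes $\pm(2/L)(s-u)$ to $\mathcal I$. We start it at the end with positive contribution and take the other end as its target.

In the random case, the symmetry $d_B\to-d_B$ shows that the fraction in Eq. (6) has the same mean as $\max(|d_A|,|d_B|)/\sqrt{d_A^2+d_B^2}\ge1/\sqrt2$. In the quasi-periodic case $d_A/d_B=1+2\cos2\pi\Phi$, and the fraction exceeds $0.47$. Multiplying by $2/5$ gives more than $1/4$ and $1/6$, respectively. The margins absorb the inactive cells and the approximations in $r$ and $W$.

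Finally, fill the remaining stretches by independent fair coin tosses. The longest stretch has length $o(L)$, so they contribute $o(1)$ to $\mathcal I$, and the particle number is $L/2+o(L)$. Changing $o(L)$ one-site stretches makes it exactly $L/2$. ∎

The targets may also be chosen equal to the starting values. Two states that differ by at most $2J^{0.9}$ per cell can therefore have opposite HF imbalances at time $t_1$.

For large $W$, at least two occupations in each active cell change by more than $2/3$ in the construction above. No conserved function of $\gamma$ can approximate such an occupation within $1/3$ on all Slater determinants. In this sense HF lacks the local integrals of motion of the MBL phase.

### C. Comparison with the exact dynamics

**Proposition 3.** *Let $\delta_j$ be the minimum of $|h_j-h_{j\pm1}+m|$ over both neighbors and $m\in\{0,\pm1\}$. Under the exact evolution (1), every state obeys*

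$$
|\langle\hat n_j(t)\rangle-\langle\hat n_j(0)\rangle|\le C(J+J^2|t|)/\delta_j
$$

*with an absolute constant $C$. In both ensembles of Theorem 2, the disorder average of the largest change of $\mathcal I$, over all states and all $t\le t_1$, is $O(J\ln^2(1/J))$ as $L\to\infty$.*

The proof is in Appendix A. The worst-case error of HF in the imbalance thus remains of order one as $J\to0$.

## IV. Pulses in the self-energy

We first study one cell with frozen neighbors. Its state is a $4\times4$ projector $P$ of rank two, so its phase space has dimension eight. Its energy is $E=E_0-2J\,{\rm Re}(P_{12}+P_{23}+P_{34})$, where $E_0$ is the energy at $J=0$.

From now on $(s,u)$ lies in the disc of radius $(1+r)/2$. Constants $C$ may depend on $r,K,W$, while $C_K$ depends only on $K$. No constant depends on $J$, $L$ or the realization of the potential.

### A. An exact solution at zero hopping

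At $J=0$ all occupations are conserved. The dimer states form an invariant manifold $\mathcal M$, on which $\dot\theta_{A,B}=-\omega_{A,B}$, with $\omega_A=2\partial_se$ and $\omega_B=2\partial_ue$.

Set $R=\sqrt{1-s^2-u^2}$ and $\lambda=R/2$, and define

$$
a=\frac{R}{\sqrt8\cosh\lambda t},\qquad b=\frac{-s+iR\tanh\lambda t}{2},\qquad c=\frac{u-iR\tanh\lambda t}{2},
$$

$$
\Pi(t)=\begin{pmatrix}\frac{1+s}2&a&a&c\\ a&\frac{1+u}2&b&-a\\ a&\bar b&\frac{1-u}2&a\\ \bar c&-a&a&\frac{1-s}2\end{pmatrix},\qquad \Lambda={\rm diag}\big(0,-\tfrac u2,\tfrac u2,0\big). \tag{7}
$$

Then $i\dot\Pi=[\Lambda+\Sigma^{\rm F}(\Pi),\Pi]$. Indeed, the six off-diagonal equations reduce to the identities

$$
i\dot a=a(\bar b+s/2)=a(c-u/2),\qquad i\dot b=-2a^2,\qquad i\dot c=2a^2 .
$$

The evolution is isospectral and $\Pi(\pm\infty)$ are dimer states, so $\Pi(t)$ is a projector of rank two.

The potential is restored by a gauge transformation. With $\nu_j=\mathsf h_{jj}-\Lambda_{jj}$, the *pulse*

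$$
P_{jk}(t)=e^{i(\varphi_j-\varphi_k)-i(\nu_j-\nu_k)t}\,\Pi_{jk}(t-\tau) \tag{8}
$$

solves Eq. (2) at $J=0$ for every potential. It has six parameters: $s,u,\tau$ and three phase differences. We write

$$
\Delta_j=\nu_j-\nu_{j+1}=h_j-h_{j+1}+O(1),\qquad\beta_j=\varphi_j-\varphi_{j+1}-\Delta_j\tau .
$$

Then $\omega_B=\Delta_2$ and $\omega_A=\Delta_1+\Delta_2+\Delta_3$. Extrapolated to time $\tau$, the incoming dimer phases are $\beta_1+\beta_2+\beta_3+\arg c(-\infty)$ and $\beta_2+\arg b(-\infty)$.

Two shifts $\alpha=(\alpha_1,\alpha_2)$ leave both the incoming and the outgoing dimer motion unchanged. They add $\alpha_1$ to $\tau$, and $\alpha_2$ to $\varphi_1$ and $\varphi_4$. Their effect is

$$
\beta\to\beta-\alpha_1(\Delta_1,\Delta_2,\Delta_3)+\alpha_2(1,0,-1). \tag{9}
$$

The tails of the pulses give two unstable and two stable directions at each point of $\mathcal M$, with rates $\pm\lambda$. These exhaust the four transverse directions.

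The Fock self-energy of a pulse is of order $U$, however small $\xi$ is. On the outer bonds its envelope has a spectrum proportional to $1/\cosh(\pi\omega/R)$, which vanishes nowhere. It therefore has weight at every detuning, unlike the weak periodic self-energy assumed in the stability argument of Ref. [8].

### B. Charge transferred by a pulse

We now switch on $J$. The quantities

$$
M=n_1+n_4-1,\qquad G=E_0-e(s,u)-{\rm const}
$$

are conserved at $J=0$ and vanish on all pulses. On $\mathcal M$ they vanish to second order. Equation (3) and conservation of $E$ give

$$
\begin{aligned}
\dot s&=2J\,{\rm Im}(P_{12}+P_{34}),\qquad \dot M=2J\,{\rm Im}(P_{12}-P_{34}),\\
\dot G&=2J\,{\rm Re}(\dot P_{12}+\dot P_{34})+2J({\rm Re}\dot P_{23}-\omega_B{\rm Im}P_{23})-J(\Delta_1+\Delta_3){\rm Im}(P_{12}+P_{34}).
\end{aligned}
$$

We integrate the right-hand sides along Eq. (8), using the Fourier transforms of $1/\cosh$ and $1/\cosh^2$. Define $q_j=A_j\sin\beta_j$, where

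$$
A_{1,3}=\frac{\sqrt2\,\pi}{\cosh(\pi\Delta_{1,3}/R)},\qquad A_2=\frac{2\pi}{\sinh(\pi\Delta_2/R)} . \tag{10}
$$

The first-order change of $s$ is $J(q_1+q_3)$. That of $(M,G)$ is $J\mathbf m$, with the Melnikov vector

$$
\mathbf m=\Big(q_1-q_3,\;-\Delta_2q_2-\tfrac12(\Delta_1+\Delta_3)(q_1+q_3)\Big). \tag{11}
$$

We will use pulses with $\mathbf m=0$. This means

$$
(q_1,q_2,q_3)=q\rho,\qquad \rho=\big(1,-(\Delta_1+\Delta_3)/\Delta_2,1\big),
$$

so that $s$ changes by $2Jq$.

**Lemma 4.** *For either sign there is a point $\beta^*$ with the following property. Suppose $|\beta-\beta^*|\le\delta$, with $\delta$ small in terms of $K$. Then a real shift (9) with $|\alpha_1|\le C_K\delta/W$ moves $\beta$ to a zero of $\mathbf m$ within $C_K\delta$ of $\beta^*$. At that zero $q$ has the chosen sign, $|q|\ge1/C$, and $\|(\partial_\alpha\mathbf m)^{-1}\|\le C$.*

*Proof.* Adding $\pi$ to $\beta_2$ if necessary, assume all $A_j>0$. Put $k_j=(\rho_j/A_j)/\max_i|\rho_i/A_i|$. The curve $\beta_j(\psi)=\arcsin(k_j\sin\psi)$ consists of zeros of $\mathbf m$, with $q=\sin\psi/\max_i|\rho_i/A_i|$. Take $\beta^*=\beta(\pm\pi/4)$.

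Each $\beta_j'(\psi)$ has the sign of $\rho_j$ and modulus at most one, with equality for some $j$. By (G1),

$$
\rho\cdot\beta'\ge\min_j|\rho_j|\ge1/C_K,\qquad |\rho|\le C_K .
$$

The shifts (9) sweep out a plane $\rho\cdot\beta={\rm const}$, which therefore meets the curve within $C_K\delta$ of $\beta^*$. The bound on $\alpha_1$ follows from the change of $\beta_2$.

Finally, $\mathbf m$ is an invertible linear image of $\nabla_\alpha\sum_jA_j\cos\beta_j$. The Hessian of this sum is negative definite because all $\cos\beta_j\ge1/2$. Compactness makes the bounds uniform. ∎

The proof of Theorem 1 joins $O(1/J)$ such pulses in every active cell, one per time interval of order $\ln(1/J)$. Their timing must both move $s$ toward its target and remove the coherence that earlier pulses deposited on the neighboring sites.

## V. Conclusion and Outlook

Near the atomic limit the exact chain preserves the imbalance of every state over the time (5), while HF can reverse it. The cause is the Fock term, which gives a cell nontrivial dynamics even without hopping. A short localization length therefore does not guarantee localization within HF. Rare regions play no role, and random and quasi-periodic potentials behave alike.

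The result has three limits.

* The initial states are finely tuned. They lie within $J^{0.9}$ per cell of each dimer product state admitted by Theorem 1, but we do not show that typical states or the staggered state relax.
* We have not estimated $J_0(W)$. The amplitudes (10) are exponentially small in $W/U$, and the ratio $U=J/2$ of Ref. [8] is outside our regime.
* Charge moves within cells. We obtain no transport over long distances and no decay exponent.

It would be interesting to determine whether pulses emitted by resonant spots can excite an adjacent staggered background. That would connect the present mechanism to the slow decay seen in Refs. [9,10].

## Appendix A: The exact dynamics

Write $\hat H=\hat H_0+\hat V$, where $\hat V$ is the hopping, and let $\hat V_j$ contain the two bonds at $j$. A hop on one of them changes $\hat H_0$ by at least $\delta_j$ in modulus. Dividing by these energy differences gives an operator $X$ on five sites with $[\hat H_0,X]=\hat V_j$ and $\|X\|\le CJ/\delta_j$.

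The dressed occupation $\tilde n_j=\hat n_j-[X,\hat n_j]$ satisfies

$$
[\hat H,\tilde n_j]=-[\hat V,[X,\hat n_j]],
$$

whose norm is at most $CJ^2/\delta_j$. This proves the first claim of Proposition 3.

In both ensembles ${\rm Prob}(\delta_j<x)\le Cx$, except possibly at the two sites where the quasi-periodic ring closes. The mean of $\min(1,x/\delta_j)$ is then at most $Cx\ln(2+1/x)$. Taking $x$ of order $J+J^2t_1$ proves the second claim. ∎

## Appendix B: Coherence between a cell and its surroundings

Divide the ring into blocks: the active cells and the individual remaining sites, which we call passive. Subscripts ${\rm d}$ and ${\rm o}$ denote the parts of a matrix within and between blocks. Let $Y=\gamma_{\rm o}$, and let $\|Y\|$ be the largest Euclidean norm of a row or column. From $\gamma^2=\gamma$,

$$
\gamma_{\rm d}-\gamma_{\rm d}^2=(Y^2)_{\rm d},\qquad \gamma_{\rm d}Y+Y\gamma_{\rm d}-Y=-(Y^2)_{\rm o}. \tag{B1}
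$$

For small $Y$ it follows that

$$
\gamma_{\rm d}=\tfrac12+(P-\tfrac12)\big[1-4(Y^2)_{\rm d}\big]^{1/2}, \tag{B2}
$$

where $P$ is the block-diagonal spectral projector of $\gamma_{\rm d}$ onto eigenvalues near 1. On a passive site $P=\sigma_j$. Equation (2) becomes

$$
i\dot\gamma_{\rm d}=[\mathsf h_{\rm d},\gamma_{\rm d}]+[\mathsf h_{\rm o},Y]_{\rm d},\qquad i\dot Y=[\mathsf h,Y]_{\rm o}+[\mathsf h_{\rm o},\gamma_{\rm d}]. \tag{B3}
$$

Split $Y=Y'+Y''$, where $Y'$ joins active cells to their two neighboring sites. A typical part of $Y'$ is the column $x=(\gamma_{15},\dots,\gamma_{45})$. The matrix $\mathsf h_{\rm o}$ is tridiagonal with entries $O(J+\|Y\|)$. Hence, up to remainders $O(J\|Y\|+\|Y\|^2)$ that are uniform in $L$,

$$
\begin{aligned}
i\dot P&=[\mathsf h_{\rm d}(P),P],\\
i\dot x&=(\mathsf h^0_{\rm cell}-\mathsf h^0_{55})x+(J+x_4)(P-\sigma_5)e_4,\\
i\dot Y''&=[\mathsf h^0,Y''].
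\end{aligned}\tag{B4}
$$

Here $\mathsf h^0$ is $\mathsf h(P)$ at $J=0$, and $e_4$ is the unit vector at site 4.

We analyze the second equation along a pulse, for an empty right neighbor. The other three cases follow by reflection and by $\gamma\to1-\bar\gamma$. These operations preserve the form of Eq. (2), up to the sign of $J$ and a change of potential, and they map pulses to pulses.

By Eq. (B1), $x$ lies in the range of $P$ up to $O(\|Y\|^2)$. The homogeneous equation preserves this range and is unitary on it. The component $(1-P)x$ has constant norm. The propagator of the linear $Y$-equations therefore grows at most linearly in time.

On $\mathcal M$, for $x$ in the range of $P$, define

$$
z_A=\frac{x_4+Jn_4/\Omega_A}{\sqrt{n_4}},\qquad z_B=\frac{x_3}{\sqrt{n_3}},
$$

$$
\Omega_A=\mathsf h^0_{44}-\mathsf h^0_{55}+n_4,\qquad\Omega_B=\mathsf h^0_{33}-\mathsf h^0_{55}-n_2 .
$$

Equation (B4) gives $i\dot z_{A,B}=\Omega_{A,B}z_{A,B}$. Let $z^{\rm in}$ and $z^{\rm out}$ denote the vector $(z_A,e^{-i\beta_3}z_B)$, extrapolated to time $\tau$ from before and after the pulse.

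**Lemma 5.** *For small enough $\eta$,*

$$
z^{\rm out}=S\,(z^{\rm in}+J\kappa),\qquad \sup_t|x(t)|\le C(|z^{\rm in}|+J).
$$

*The unitary matrix $S$ depends only on $(s,u)$, and $|S_{AB}|\ge\chi$ for some $\chi=\chi(r)>0$. The vector $\kappa$ depends continuously on $(s,u)$ and on $\Delta_4=\nu_4-\mathsf h^0_{55}$, and $1/C\le|\kappa|\le C$.*

*Proof.* Set $\tau=0$ and $x_j=e^{i(\varphi_j-\varphi_4)-i(\nu_j-\mathsf h^0_{55})t}y_j$. Then

$$
i\dot y=(\Lambda+\Sigma^{\rm F})y+(y_4+Je^{i\Delta_4t})\Pi e_4 .
$$

For a homogeneous solution $g$ in the range of $\Pi$,

$$
\partial_t\langle g,y\rangle=-iJe^{i\Delta_4t}\bar g_4,\qquad i\dot g_4=n_4g_4-ag_3 .
$$

Integrate the first identity by parts, using the second and $\Omega_A=\Delta_4+n_4$. The boundary terms are the shifts included in $z_A$. This gives the scattering formula and the bound on $x$. It also shows that the component of $\kappa$ along a normalized $g$ has modulus

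$$
\Big|\Omega_A^{-1}\int e^{-i\Delta_4t}a(t)g_3(t)\,dt\Big| . \tag{B5}
$$

The third row of $\Pi g=g$ reads $a(g_1+g_4)=\frac{1+u}2g_3-\bar bg_2$. It closes the equations for $(g_2,g_3)$:

$$
i\dot g_2=(\bar b-\tfrac u2)g_2-(b+\tfrac{1+u}2)g_3,\qquad i\dot g_3=-\bar bg_2+\tfrac u2g_3 . \tag{B6}
$$

The second and third rows together show that $(g_2,g_3)$ determines $g$.

In the variable $e^{2\lambda t}$, Eq. (B6) has regular singular points at $0$, $-1$ and $\infty$, and no others. At the poles $t_0=\pm i\pi/R$ the residue matrix is $\left(\begin{smallmatrix}-1&-1\\1&0\end{smallmatrix}\right)$. The exponents there are $\mu=(-1\pm i\sqrt3)/2$, and both eigenvectors have a nonzero $g_3$ component.

*The matrix $S$ is not diagonal.* At either end $t\to\pm\infty$, one solution of Eq. (B6) has asymptotically constant norm. This is mode $B$. By the trace of the system, the other solution, mode $A$, decays as $e^{-\lambda|t|}$.

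If $S$ were diagonal, one solution would decay at both ends. It would be an eigenvector of the monodromies at $0$ and $\infty$, and hence also at $-1$. All three exponents would have real part $\pm1/2$, so all three eigenvalues would be negative. Their product must equal 1, which is a contradiction. Compactness of the disc gives $\chi>0$.

*The vector $\kappa$ is not zero.* Move the contour in Eq. (B5) into the half-plane where the exponential decays, with a loop around the nearest pole $t_0$. Choose $g$ to be a Frobenius solution at $t_0$. Then $ag_3$ equals $(t-t_0)^{\mu-1}$ times an analytic function that is nonzero at $t_0$.

By Hankel's formula (Watson's lemma for loop integrals [17]), the modulus of the integral is asymptotic to a nonzero constant times

$$
|\Delta_4|^{1/2}e^{-\pi|\Delta_4|/R}/|\Gamma(1-\mu)| ,
$$

uniformly on the disc. So $\kappa\neq0$ once $|\Delta_4|$ exceeds a constant depending only on $r$. This holds in good cells if $\eta$ is small. Compactness gives the bounds on $|\kappa|$. ∎

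## Appendix C: Linear response around one pulse

We write $f\lesssim g$ for $f\le C\ln^C(1/J)\,g$. Fix a cycle length $T=C_0\ln(1/J)$, with $C_0$ so large that $e^{-\lambda T/3}\le J^{10}$ throughout the disc.

Near $\mathcal M$ we use analytic coordinates $(p,v,w)$. Here $p=(s,u,\theta_A,\theta_B)$, and $v,w\in\mathbb R^2$ are the stable and unstable components of the block of $P$ joining $A$ to $B$.

Let $P^0$ be a pulse with $|\tau-T/2|\le1$, and let $P^\alpha$ be its shift by a small complex $\alpha$. In a chart centered on $P^0(t)$, let $\dot\phi=\mathcal A\phi+F$ be the $J=0$ equation linearized about $P^\alpha$, with a forcing $F$. Norms of functions are suprema over $[0,T]$.

**Lemma 6.** *Prescribe the components $\phi_p(0)$, $\phi_v(0)$ and $\phi_w(T)$, all of size at most $d$. There is a solution, continuous except possibly at $\tau$, which is linear in $F$ and the data, is holomorphic in $\alpha$, and satisfies*

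$$
\|\phi\|\lesssim\|F\|+d,\qquad|\phi_w(0)|+|\phi_v(T)|\lesssim\|F\|+J^9d .
$$

*Its jump vanishes exactly when a vector $\mathbf j$ vanishes, where*

$$
\mathbf j=\int_0^T(dM,dG)_{P^\alpha}F\,dt+O\big(J^9(\|F\|+d)\big).
$$

*Proof.* In the rotating frame of Eq. (8), $\mathcal A$ approaches constant matrices at the rate $e^{-\lambda|t-\tau|}$. These are nilpotent along $\mathcal M$ and have transverse rates $\pm\lambda$. At each end there is therefore a fundamental system asymptotic to that of the limit, with relative error $e^{-\lambda|t-\tau|}$ times a polynomial [18].

Differentiating Eq. (8) in its six parameters gives six solutions. Four grow at most linearly and span the tangent space of $\mathcal M$ at both ends. The two solutions $\partial_\alpha P^\alpha$ decay at both ends. These six exhaust the solutions without exponential growth at either end. Any two complementary solutions thus grow as $e^{\lambda|t-\tau|}$ at both ends.

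After removal of the exponential factors, this basis and its dual are polynomially bounded. Up to errors $O(J^9)$, the decaying pair spans the $w$ directions at $t=0$ and the $v$ directions at $t=T$. For the growing pair the roles are reversed.

Expand $\phi$ in this basis and vary the constants as follows.

* Integrate the four neutral coefficients from $t=0$.
* Set the coefficients of the decaying solutions to zero at $\tau$ and integrate outward.
* Integrate the coefficients of the growing solutions inward from both endpoints.

Every resulting kernel is polynomially bounded. The eight boundary data determine the eight integration constants through a matrix whose inverse, after normalization, is polynomially bounded in $T$. This gives the estimates.

Only the coefficients of the growing solutions can jump. The covectors $dM$ and $dG$ are conserved by the linearized flow and annihilate the first six solutions. They are independent, since the flow of $G$ shifts $\tau$ while that of $M$ only rotates phases. They therefore measure precisely these two coefficients. Their values at the endpoints are suppressed by $e^{-\lambda T/3}$, which yields $\mathbf j$. ∎

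## Appendix D: One cycle in all cells

We complexify Eq. (2), and call Hermitian solutions real. A *family at step $k$* is a set of solutions on $[0,kT]$ that depends holomorphically on a parameter $w$, with one $\mathbb C^2$ component per active cell and $\|w\|_\infty<J^{0.8}$. It is real for real $w$.

At time $kT$ we require that the unstable coordinates equal $w$ and that, for all cells,

$$
|v|\le J^{0.9},\qquad|p(w)-p(0)|\le J^{0.7},\qquad\|Y(w)-Y(0)\|\le J^{1.2}. \tag{D1}
$$

The member $w=0$ is called the *center*.

**Lemma 7.** *Take a family at step $k$ whose center has $\|Y\|\le J^{0.95}$ at time $kT$, and measure time from $kT$. For each active cell take a pulse $P^0$ with $|\tau-T/2|\le1$, at a zero of $\mathbf m$ as in Lemma 4, whose incoming dimer motion starts from the center's $p$. Let $Y^{\rm lin}$ solve Eq. (B4) along these pulses, starting from the center's $Y$.*

*Then, for small $J$, there is a family at step $k+1$ whose members continue old members with parameters $w^{\rm in}$. During the cycle, $P=P^\alpha+\phi$ in the charts of Appendix C, and*

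$$
\|\phi\|<J^{0.75},\quad|\alpha|<J^{0.4},\quad\|w^{\rm in}\|_\infty<J^{0.95},\quad\|Y-Y^{\rm lin}\|<J^{1.2}. \tag{D2}
$$

*Proof.* Regard Eq. (B4), including its remainders, as a holomorphic system for $(P,Y)$. Extend it to all small $Y$ by using Eq. (B2) and projecting $\dot P$ onto the tangent space at $P$. By uniqueness, a solution of the extended system that starts from an idempotent $\gamma$ solves Eq. (2).

Fix the new parameter $w$. Equation (D2) defines a ball in a Banach space of unknowns $(\phi,\alpha,w^{\rm in},Y)$, with supremum norms over cells. We construct a holomorphic map on this ball.

The old family supplies initial values of $p,v,Y$ as functions of $w^{\rm in}$. The Schwarz lemma improves the last two bounds in Eq. (D1) by the factor $J^{0.95}/J^{0.8}$. These values of $p$ and $Y$ thus differ from those of the center by at most $J^{0.85}$ and $J^{1.35}$. We update the unknowns in four steps.

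1. The forcing $F$ in the equation for $\phi$ is the hopping vector field on $P^\alpha$, plus terms bounded by $C(\|\phi\|^2+J\|\phi\|+J\|Y\|+\|Y\|^2)\lesssim J^{1.5}$. The boundary data, including quadratic corrections from the change of coordinates, are $O(J^{0.8})$. Lemma 6 gives a new $\phi$ with $\|\phi\|\lesssim J^{0.8}$.
2. By Lemma 6 and Eq. (11), $|\mathbf j-J\mathbf m(\alpha)|\lesssim J^{1.5}$. Replace $\alpha$ by $\alpha-[J\partial_\alpha\mathbf m(0)]^{-1}\mathbf j$. Since $\mathbf m(0)=0$, the result is $\lesssim|\alpha|^2+J^{0.5}\lesssim J^{0.5}$.
3. The new $w^{\rm in}$ is the unstable coordinate of $P^\alpha+\phi$ at $t=0$. By Lemma 6 it is $\lesssim J$.
4. Obtain the new $Y$ from Duhamel's formula about $Y^{\rm lin}$. The error in the initial value is $\lesssim J^{1.35}$. The source is bounded by $C|P-P^0|(J+\|Y\|)$ plus the remainders, and is also $\lesssim J^{1.35}$. The propagator grows at most linearly, so $\|Y-Y^{\rm lin}\|\lesssim J^{1.35}$.

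The ball is mapped into a concentric ball whose relative radius tends to zero with $J$, uniformly in $L$. By Cauchy's estimate the map is a contraction on the ball of half the radius. Its fixed point is holomorphic in $w$ and real for real $w$.

At the fixed point $\mathbf j=0$, so the trajectory is continuous. It also joins the old member $w^{\rm in}$ at $t=0$.

It remains to check Eq. (D1) at the end of the cycle. Lemma 6 gives $|v|\lesssim J$. The outgoing dimer motion does not depend on $\alpha$, so $p$ varies over the new family by $\lesssim J^{0.8}$. By step 4, $Y$ varies by $\lesssim J^{1.35}$. ∎

## Appendix E: Proof of Theorem 1

The family at step 0 consists of the product states with the prescribed $p$, with $v=0$ and $Y=0$, and with free $w$. We apply Lemma 7 for $N=\lceil C_1/J\rceil$ cycles, where $C_1$ is fixed below. We must choose the pulses and verify, inductively, that $(s,u)$ stays in the disc and that each center has $\|Y\|\le J^{0.95}$.

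### 1. Choice of the pulses

Consider an active cell of the current center, with amplitudes $z$ on its right and $z'$ on its left. As $\tau$ varies, the five angles of

$$
e^{i\theta_A},\quad e^{i\theta_B},\quad z_A,\quad z'_A,\quad z_B/z_A
$$

rotate. Up to sign and $O(1)$, their frequencies are

$$
h_1-h_4,\quad h_2-h_3,\quad h_4-h_5,\quad h_1-h_0,\quad h_3-h_4 .
$$

These form an integer basis for the five differences in (G2). Some $\tau\in[T/2,T/2+\eta]$ therefore realizes any five prescribed rotation angles within $O(\eta)$. We prescribe them as follows.

First choose $\theta_A$ and $\theta_B$ to correspond to the point $\beta^*$ of Lemma 4, with the sign that moves the center's $s$ toward $s'$. The free phase $\alpha_2$ supplies the third component of $\beta^*$.

Once $\theta_A$ and $\theta_B$ are fixed, the relative angle on the left moves rigidly with that on the right, up to $O(\eta)$. This follows from

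$$
h_2-h_1=(h_3-h_4)+(h_2-h_3)-(h_1-h_4).
$$

On either side, the two terms of $\langle z^{\rm in},\kappa\rangle$ enclose an angle of at most $\pi/2$ for a closed half-circle of relative angles. Two closed half-circles intersect, so we can arrange this on both sides at once. We use the remaining two angles to make both inner products real and nonpositive.

Lemma 4 now moves the pulse to an exact zero of $\mathbf m$ and changes all angles by at most $C_K\eta$. On both sides we obtain

$$
{\rm Re}\langle z^{\rm in},\kappa\rangle\le-\frac{B}{\sqrt2}+C_K\eta|z||\kappa|,\qquad B=|z_A\kappa_A|+|z_B\kappa_B| . \tag{E1}
$$

### 2. Coherence with the neighbors

Let $Z_k$ and $B_k$ be the values of $|z|$ and $B$ for the $k$th center, on a given side of a given cell. By Eq. (D2), consecutive centers obey the scattering formula of Lemma 5 up to $o(J)$. Equation (E1) gives

$$
Z_{k+1}^2\le Z_k^2-\sqrt2JB_k+2C_K\eta J|\kappa|Z_k+o(J)Z_k+CJ^2 . \tag{E2}
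$$

A single $B_k$ may be small, but two consecutive ones cannot both be small. Suppose $|\kappa_A|\ge|\kappa|/\sqrt2$; the other case is symmetric. For every vector $z$,

$$
|z_A|+|(Sz)_A|\ge\max(|z_A|,\chi|z_B|)\ge\chi|z|/\sqrt2 .
$$

Since $\kappa$ changes by $o(1)$ between cycles,

$$
B_k+B_{k+1}\ge(\chi/2-o(1))|\kappa|Z_k-CJ .
$$

Now fix $\eta$ so small that $4C_K\eta\le\chi/4$ and that Lemmas 4 and 5 apply. This choice depends only on $r$ and $K$. Adding two consecutive inequalities (E2) and using $|\kappa|\ge1/C$ yields

$$
Z_{k+2}^2\le Z_k^2-JZ_k/C+CJ^2 .
$$

Initially $Z_0=O(J)$, and one cycle changes $Z_k$ by $O(J)$. Hence $Z_k\le CJ$ for all $k$. By Lemma 5 and Eq. (D2), every real member then satisfies $\|Y'(t)\|\le CJ$ throughout its history.

### 3. Coherence at longer distances

Take a real member. From Eq. (D2) we already know that $\|Y\|\lesssim J^{0.95}$. Adjacent passive sites have equal $\sigma$, so Eq. (B1) bounds their mutual coherence by $C\|Y\|^2$. All entries of $\mathsf h_{\rm o}$ are therefore $O(J)$. The exact equation (B3) gives

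$$
i\dot Y''=\big([\mathsf h,Y'']\big)''+Q,
$$

where $Q$ is banded with entries $O(J^2)$.

Let $\ell=\ln(1/J)$. Give site $j$ the weight $\varrho_j=e^{-d_j/\ell}$, where $d_j$ is the distance, counted in blocks, from an arbitrary fixed block. Set

$$
\mathcal N=\sum_{j,k}\varrho_j|Y''_{jk}|^2 .
$$

Since $\mathsf h$ is Hermitian, the commutator changes $\mathcal N$ only through $[\varrho,\mathsf h]=[\varrho,\mathsf h_{\rm o}]$, whose entries are $O(J\varrho_j/\ell)$. Applying the Cauchy-Schwarz inequality to the term with $Q$, we find

$$
\dot{\mathcal N}\le CJ\mathcal N/\ell+CJ^2\sqrt{\ell\mathcal N},\qquad\mathcal N(0)=0 .
$$

For $t\le NT=O(\ell/J)$, Gronwall's inequality gives $\sqrt{\mathcal N}\le CJ\ell^{3/2}$. The fixed block was arbitrary, so $\|Y\|\lesssim J$. In particular the next center has $\|Y\|\le J^{0.95}$.

### 4. Drift of the occupations

For a real member, Sec. IV B and Eq. (D2) show that one cycle changes $s$ by $2Jq+o(J)$, with $|q|\ge1/C$. The sign was selected using the center. By Eq. (D1), it points toward the target whenever $|s-s'|>J^{0.7}$.

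Thus $s$ stays within $2J^{0.7}$ of the interval between its initial value and $s'$. If $C_1$ is large enough, it is within $2J^{0.7}$ of $s'$ after $N$ cycles.

The cell energy $E$ changes only through the remainder in Eq. (B4), and so by $\lesssim J^{0.9}$ in total. At the ends of the cycles, $E={\rm const}+e(s,u)+O(J)$. Since $\partial_ue$ is bounded away from zero, $(s,u)$ stays within $O(J^{0.7})$ of the prescribed arc. It therefore remains in the disc of radius $(1+r)/2$, which closes the induction.

The center of the last family is the required solution, with $t_1=NT$. It starts from a member of the initial family with $\|w\|_\infty<J^{0.95}$. At time $t_1$ it has $w=0$, $|v|\le J^{0.9}$ and $\|Y\|\lesssim J$, and $(s,u)$ is within $O(J^{0.7})$ of the target in every active cell. ∎
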